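\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\SDP}{\mathsf{SDP}}
\newcommand{\RND}{\mathsf{RND}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bounded Perturbations of Opinion Dynamics:\\ Beyond the $\pi/2$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an adversary who seeds bounded opinions in a network in order to maximize discord under the Friedkin-Johnsen dynamics. Gaitonde, Kleinberg, and Tardos showed that hyperplane rounding of a semidefinite program attains a $2/\pi\approx0.637$ fraction of its value, a guarantee that is optimal for general positive semidefinite forms. We show that the dynamics always allow more. For disagreement, the same rounding attains $0.66$ on every graph. It attains $\ln2\approx0.693$ for the polarization-disagreement index and for infinite-horizon disagreement on every connected graph, and for one-period disagreement whenever the nonzero Laplacian spectrum lies on one side of $1$. For each objective, the integrality gap shows that $\ln 2$ cannot be increased.

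We also prove that an adversary who controls $k$ nodes can add at most $2k/e$ to the disagreement, whatever the degrees and initial opinions, and that this constant is sharp. Finally, when disagreement is measured on a second graph, we show that beating $2/\pi$ is $\mathsf{NP}$-hard.
\end{abstract}

\section{Introduction}

A campaign of online influence need not favor any particular opinion; its aim may be to set neighbors against each other. Gaitonde, Kleinberg, and Tardos \cite{GKT} and Chen and R\'acz \cite{CR} modeled such campaigns within the Friedkin-Johnsen dynamics \cite{FJ}. An adversary supplies internal opinions $s$, a network with Laplacian $L$ averages them to $z=(I+L)^{-1}s$, and the adversary collects the disagreement $z^TLz$.

Under a Euclidean budget $\|s\|_2\le R$, the answer is spectral. By the central result of \cite[Theorem 3.1]{GKT}, the optimum is $R^2\max_i\lambda_i/(1+\lambda_i)^2\le R^2/4$, and each nontrivial eigenvector of $L$ is optimal for some scaling of the edge weights.

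\medskip\noindent\textbf{Bounded Perturbations.}
An eigenvector may concentrate its budget on a few people, whereas opinions usually live on a bounded scale. Under the constraint $\|s\|_\infty\le1$, the eigenvalue problem gives way to a semidefinite relaxation, which \cite[Theorem 3.5]{GKT} rounds with a loss of $\pi/2$. That argument uses nothing about the objective except that it is positive semidefinite, and in that generality the factor cannot be improved unless $\mathsf{P}=\mathsf{NP}$ \cite{BRS}. But here a single network both averages the opinions and measures their disagreement. Does this make the adversary's problem easier, and by how much?

\subsection{Our Results}

\textbf{Rounding Beyond $2/\pi$.}
We show that hyperplane rounding recovers at least $0.66$ of the relaxed disagreement on every graph (Theorem~\ref{thm:general}). We then identify the optimal constant, $\ln2$, for the polarization-disagreement index and for infinite-horizon disagreement on all connected graphs, and for $(T+1)$-period disagreement when $(T+1)\lambda_2\ge1$ (Corollary~\ref{cor:ln2} and Theorem~\ref{thm:tight}). The ratio $\ln 2$ also holds for one-period disagreement when $\lambda_n\le1$. For one-period disagreement with $\lambda_2<1<\lambda_n$ our bounds do not meet: the optimal constant over all graphs lies in $[0.66,\ln2]$.

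The reason for the gain is as follows. The rounded value is a positive combination of the values of the odd tensor powers of the vector solution, and the classical analysis keeps only the first. The dynamics discount an oscillation of high frequency $\lambda$ by about $1/\lambda$, and a $k$th power oscillates at most $k$ times faster. One therefore expects it to retain a $1/k$ share of the value, and these shares add up to $\ln2$. The difficulty is that a tensor power may also have a nearly constant part, which produces no discord at all.

\medskip\noindent\textbf{Sparse Attacks.}
From arbitrary opinions in $[0,1]^n$, changing $k$ nodes raises disagreement by at most $2k/e$, and unweighted forests show that the constant is optimal (Theorem~\ref{thm:sparse}).

\medskip\noindent\textbf{Network Defense.}
The relaxation is dual to the defender's problem of \cite{GKT}. As a result, one attack of equal magnitude at every node achieves $0.66$ of the value of the defense game against all defenses at once. On vertex-transitive graphs it achieves $0.66$ of the spectral optimum above.

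\medskip\noindent\textbf{Mixed-Graph Objectives.}
If the dynamics and the measurement use different graphs, then $2/\pi$ is the exact threshold of approximability (Theorem~\ref{thm:mixed}). Our gains thus depend on the two graphs being related.

\subsection{Related Work}

The objectives, the relaxation, the defense game, and the mixed-graph model all come from \cite{GKT}, which builds on the discord measures of Musco, Musco, and Tsourakakis \cite{MMT}. Tu, Neumann, and Gionis \cite{TNG} study a cardinality-constrained version, prove it $\mathsf{NP}$-hard, and approximate it starting from the same $2/\pi$ rounding bound. To our knowledge, no better constant was known for any of these objectives. For sparse attacks, Chen and R\'acz \cite[Theorem 1.3]{CR} proved the bound $8d_{\max}k$, where $d_{\max}$ is the maximum weighted degree. The refinement in \cite[Theorem 3.4]{GKT} still grows with either $d_{\max}$ or $n$.

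The $2/\pi$ bound for positive semidefinite forms is due to Rietz \cite{Rietz} and Nesterov \cite{Nesterov}, and we start from Nesterov's expansion of the arcsine. Khot and Naor \cite{KN} proved it optimal under the Unique Games Conjecture, and Bri\"et, Regev, and Saket \cite{BRS} under $\mathsf{P}\ne\mathsf{NP}$. The general improvements in \cite{BOV,Const} vanish as the dimension grows. For Laplacians, Goemans and Williamson \cite{GW} obtain $0.878$, but discord matrices can have off-diagonal entries of both signs. Our tight example follows the geometric integrality gaps of Feige and Schechtman \cite{FS} and relies on Borell's theorem \cite{Borell}.

\section{Preliminaries}

\textbf{Notation and Background.}
Graphs are undirected, with node set $[n]$ and nonnegative weights $w_{ij}$. Except in Sections~\ref{sec:sparse} and~\ref{sec:mixed}, they are connected and $n\ge2$; disagreement on a disconnected graph splits over its components. The Laplacian $L$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$, and $\Pi=\one\one^T/n$.

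We often use functions $f$ from $[n]$ to a Hilbert space. Matrices act on the node index, $(Mf)(i)=\sum_jM_{ij}f(j)$, and we write
\[
\ip fg=\sum_i\ip{f(i)}{g(i)},\qquad M[f]=\ip f{Mf}.
\]
For example, $L[f]=\sum_{i<j}w_{ij}\|f(i)-f(j)\|^2$. Loewner inequalities extend to such functions coordinatewise. In particular, for $M\succeq0$,
\begin{equation}\label{eq:test}
M[f]\ge2\ip f{Mg}-M[g].
\end{equation}

\noindent\textbf{Friedkin-Johnsen Dynamics.}
Internal opinions $s$ lead to the equilibrium $Qs$, where
\[
Q=(I+L)^{-1}=\int_0^\infty e^{-\tau}e^{-\tau L}\,d\tau
\]
is symmetric and stochastic. Hence $A:=I-Q=LQ$ is itself a graph Laplacian. Disagreement summed over $T+1$ periods, for $0\le T\le\infty$, and the polarization-disagreement index are the quadratic forms of
\[
\Sigma_T=\sum_{j=0}^TQ^{j+1}LQ^{j+1}\qquad\text{and}\qquad\Sigma_{\rm PD}=Q-\Pi .
\]
One-period disagreement is $\Sigma_0=QLQ=AQ=Q-Q^2$. Each of these matrices is positive semidefinite with kernel spanned by $\one$.

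\medskip\noindent\textbf{The Relaxation.}
For such a matrix $\Sigma$, let $\OPT=\max_{\|s\|_\infty\le1}\Sigma[s]$. Let $\SDP\ge\OPT$ be the maximum of $\Sigma[v]$ over functions $v$ whose values are unit vectors. By semidefinite duality,
\[
\SDP=\min\{\Tr D: D\text{ diagonal},\ D\succeq\Sigma\}.
\]
Fix any optimal $v$ and $D=\operatorname{diag}(d)$.\footnote{As in \cite{GKT}, we disregard bit complexity; we treat the program as exactly solvable, and our rounding analysis uses the optimality of $v$. The resulting approximations of the value $\OPT$ do not need this convention, since $\SDP$ can be computed to any accuracy in polynomial time.} The $d_i$ are dual variables, not degrees, and $d_i\ge\Sigma_{ii}>0$. Write $\Delta=\SDP=\sum_id_i$. Since $(D-\Sigma)[v]=0$ and $D-\Sigma\succeq0$,
\begin{equation}\label{eq:slack}
\Sigma v=Dv.
\end{equation}

Hyperplane rounding sets $s(i)=\operatorname{sign}\ip g{v(i)}$ for a standard Gaussian vector $g$. Let $\RND=\E\,\Sigma[s]\le\OPT$. With $\rho_{ij}=\ip{v(i)}{v(j)}$, we have $\E\,s(i)s(j)=\frac2\pi\arcsin\rho_{ij}$ \cite{GW}. Expand $\arcsin\rho=\sum_{k\text{ odd}}c_k\rho^k$, where $c_1=1$, $c_3=1/6$, and all $c_k>0$. Putting $x_k(i)=v(i)^{\otimes k}$ gives
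\begin{equation}\label{eq:series}
\RND=\frac2\pi\sum_{k\text{ odd}}c_k\,\Sigma[x_k],\qquad
\sum_{k\text{ odd}}\frac{c_k}k=\int_0^1\frac{\arcsin r}r\,dr=\frac\pi2\ln2 .
\end{equation}
The term $k=1$ alone gives $\frac2\pi\Delta$. The following estimate is the source of everything beyond it.

\begin{lem}\label{lem:energy}
For every $k\ge1$, we have $L[Dx_k]\le kL[Dv]-(k-1)L[d]$.
\end{lem}
\begin{proof}
On each edge, $\|d_ix_k(i)-d_jx_k(j)\|^2=(d_i-d_j)^2+2d_id_j(1-\rho_{ij}^k)$. Apply $1-\rho^k\le k(1-\rho)$, which holds on $[-1,1]$, and sum over the edges.
\end{proof}

\section{Bounded Adversaries with Friedkin-Johnsen Dynamics}

\subsection{Disagreement}

We begin with a guarantee that requires nothing of the network.

\begin{thm}\label{thm:general}
For every graph, one-period disagreement satisfies $\RND\ge0.66\cdot\SDP$.
\end{thm}

\begin{proof}
Let $\Sigma=\Sigma_0$. Sums over $k$ run over odd $k\ge3$. Put $H=\sum_kc_k/k=\frac\pi2\ln2-1\in(0.088,0.089)$ and $a_k=c_k/(kH)$, so that $\sum_ka_k=1$ and $a_3>0.6$. By \eqref{eq:series},
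\begin{equation}\label{eq:V}
\RND=\frac2\pi(1+HV)\Delta,\qquad\text{where}\quad V=\frac1\Delta\sum_kka_k\Sigma[x_k].
\end{equation}
We will show that $V\ge0.43$.

The function $x=\bigoplus_k\sqrt{a_k}\,x_k$ takes unit values, and $\ip{x(i)}{x(j)}=h(\rho_{ij})$ for $h(\rho)=\sum_ka_k\rho^k$. We claim that
\begin{equation}\label{eq:h}
1-h(\rho)\ge0.7(1-\rho)\qquad(-1\le\rho\le1).
\end{equation}
For $\rho\ge0$ this follows from $h(\rho)\le\rho$. For $\rho=-b<0$ it suffices that $0.6b^3+0.15+0.15\ge0.7b$. This is the AM-GM inequality, since $27\cdot0.6\cdot0.15^2>0.7^3$.

Let $z=Qv$ and $Z=Qx$, so that $Az=Dv$ by \eqref{eq:slack}. Define
\[
\theta=\frac{A[z]}\Delta\ge0,\qquad C=\frac{A[Z]}\Delta,\qquad\varphi=\frac{\ip{Dx}{Ax}}\Delta,\qquad\chi=\sqrt{\frac{L[d]}\Delta}.
\]
We have $\varphi\Delta=\sum_{i,j}d_iQ_{ij}(1-h(\rho_{ij}))$ and $\sum_{i,j}d_iQ_{ij}\rho_{ij}=\ip{Dv}z=\theta\Delta$. So \eqref{eq:h} gives
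\begin{equation}\label{eq:phi}
\varphi\ge0.7(1-\theta).
\end{equation}
Since $A+Q=I$, every $f$ satisfies
\begin{equation}\label{eq:split}
\Sigma[f]=Q[Af]+A[Qf].
\end{equation}
The first term mainly sees high frequencies and the second low frequencies. We bound them in turn.

\smallskip\emph{High frequencies.} As $Dv=QAv$, identity \eqref{eq:split} gives $(I+L)[Dv]=Q[Av]=(1-\theta)\Delta$. Apply \eqref{eq:test} with $M=Q$, $f=Ax_k$, and $g=\frac3{4k}(I+L)Dx_k$. Using Lemma~\ref{lem:energy} and $\|Dx_k\|=\|Dv\|$,
\begin{align*}
kQ[Ax_k]&\ge\frac32\ip{Dx_k}{Ax_k}-\frac9{16k}(I+L)[Dx_k]\\
&\ge\frac32\ip{Dx_k}{Ax_k}-\frac9{16}(1-\theta)\Delta+\frac9{16}\Big(1-\frac1k\Big)L[d].
\end{align*}
Average with weights $a_k$, and use \eqref{eq:split} and $k\ge3$, to get
\begin{equation}\label{eq:high}
V\ge\frac32\varphi-\frac9{16}(1-\theta)+\frac38\chi^2+3C.
\end{equation}

\emph{Low frequencies.} For a function $f$ with unit values, let
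\[
J(f)=\min_\zeta\big\{D[f-\zeta]+5A[\zeta]\big\}.
\]
The minimizer is $\zeta=Pf$, where $P=(D+5A)^{-1}D$. The matrix $D+5A$ is strictly diagonally dominant, with positive diagonal and nonpositive off-diagonal entries, so its inverse is nonnegative. Also $P\one=\one$. Thus $P$ is stochastic, and
\[
J(f)=\ip{Df}{f-Pf}=\sum_{i,j}d_iP_{ij}\big(1-\ip{f(i)}{f(j)}\big).
\]
By \eqref{eq:h}, $J(x)\ge0.7J(v)$. For every $\zeta$, inequality \eqref{eq:test} gives $D[v-\zeta]\ge\Delta-2\ip\zeta{Dv}$ and $5A[\zeta]\ge2\ip\zeta{Az}-A[z]/5$. Since $Az=Dv$, it follows that $J(v)\ge(1-\theta/5)\Delta$. Taking $\zeta=\frac34Z$ in $J(x)$, and noting that $\ip{Dx}Z=(1-\varphi)\Delta$, we obtain
\begin{equation}\label{eq:J}
1-\frac32(1-\varphi)+\frac9{16}\frac{D[Z]}\Delta+\frac{45}{16}C\ge0.7\Big(1-\frac\theta5\Big).
\end{equation}

To bound $D[Z]$, use $x-Z=LZ$ to write
\[
\ip{DZ}{x-Z}=\sum_{i<j}w_{ij}\Big(\frac{d_i+d_j}2\|Z(i)-Z(j)\|^2+(d_i-d_j)\Big\langle\frac{Z(i)+Z(j)}2,Z(i)-Z(j)\Big\rangle\Big).
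\]
Since $\|Z(i)\|\le1$, this is at least $-\sqrt{L[d]L[Z]}$ by Cauchy-Schwarz. Moreover $L[Z]=\Sigma[x]\le V\Delta/3$. Hence $D[Z]/\Delta\le1-\varphi+\chi\sqrt{V/3}$. Substituting this in \eqref{eq:J} and multiplying by $16/15$,
\begin{equation}\label{eq:low}
3C\ge\frac{56}{75}\Big(1-\frac\theta5\Big)-\frac1{15}-\varphi-\frac35\chi\sqrt{V/3}.
\end{equation}

\emph{Combining the bounds.} We have $\frac38\chi^2-\frac35\chi\sqrt{V/3}\ge-\frac2{25}V$. So \eqref{eq:high}, \eqref{eq:low}, and \eqref{eq:phi} give
\[
\frac{27}{25}V\ge\Big(0.35-\frac9{16}\Big)(1-\theta)+\frac{56}{75}\Big(1-\frac\theta5\Big)-\frac1{15}\ge0.4675+0.06\,\theta.
\]
Thus $V\ge0.43$, and \eqref{eq:V} yields $\RND/\Delta\ge\frac2\pi(1+0.088\cdot0.43)>0.66$.
\end{proof}

When influence between neighbors is weak, the problem is close to $\mathsf{MAXCUT}$, and a direct comparison does better.

\begin{proposition}\label{prop:weak}
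If $\lambda_n\le1$, then one-period disagreement satisfies $\RND\ge0.78\cdot\SDP$.
\end{proposition}
\begin{proof}
The matrix $M=I-(I+3L)^{-1}$ is a graph Laplacian, so $\E\,M[s]\ge0.878\,M[v]$ by \cite{GW}. On an eigenvector of $L$ with eigenvalue $\lambda\in(0,1]$, the ratio of $\Sigma_0$ to $M$ is $\frac{1+3\lambda}{3(1+\lambda)^2}\in[\frac13,\frac38]$. Hence $\RND\ge\frac89\cdot0.878\cdot\SDP$.
\end{proof}

\subsection{Repeated Disagreement and Polarization}

We now recover the full $1/k$ share of every tensor power. The key fact is that when a tensor power has a nonzero mean, it also correlates with linear functions of $v$. Those functions are as valuable to the adversary as $v$ itself, and they pay for what the mean loses.

\begin{lem}\label{lem:moments}
Let $v,v'$ be independent copies of a random unit vector with mean zero, and let $k\ge3$ be odd. Put $h(v)=\E_{v'}\ip v{v'}^k$ and $q=\E h$. Suppose that $W\ge2\E\ip{v^{\otimes k}}{Uv}-\E\|Uv\|^2$ for every linear map $U$. Then
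\[
\Big(1-\frac1k\Big)^2W\ge\frac{2q}k+\frac3{2k-3}\Var h.
\]
\end{lem}

\begin{proof}
Write $\rho=\ip v{v'}$, which has mean zero for every fixed $v$. Let $S=\E\,v^{\otimes(k-1)}$ and $p=\|S\|^2=\E\rho^{k-1}$.

Suppose first that $k\ge5$. Taking $Uv=v\otimes S$ gives $W\ge p$. The inequality $\rho^k\le(1+\rho)/2$, applied to $\pm\rho$, gives $|h|\le1/2$. Since $\E|h|\le p$, we get $q\le p$ and $\Var h\le p/2$. It remains to check that $(1-\frac1k)^2\ge\frac2k+\frac3{2(2k-3)}$. This holds at $k=5$, and hence for all larger $k$ by monotonicity.

Now let $k=3$, so that the claim reads $\frac23W\ge q+\frac32\Var h$. Here $S$ is the covariance matrix and $p=\Tr S^2>0$. Let $\sigma=v^TSv=\E_{v'}\rho^2\in[0,1]$, which has mean $p$. Let $Uv$ be the symmetrization of $v\otimes S$. Then
\[
\E\ip{v^{\otimes3}}{Uv}=p,\qquad\E\|Uv\|^2=\tfrac13p+\tfrac23\Tr S^3\le\tfrac13p\,(1+2\sqrt p).
\]
Rescaling $U$ optimally gives
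\begin{equation}\label{eq:W}
\frac23W\ge\frac{2p}{1+2\sqrt p}.
\end{equation}
Expanding $\E_{v'}(1\mp\rho)(\sigma\pm\rho)^2\ge0$ gives $|h|\le\sigma(1-\sigma)$. Consequently
\[
|h|\le\tfrac14,\qquad q\le p-p^2,\qquad\E h^2\le p\max_{y\in[0,1]}y(1-y)^2=\tfrac4{27}p.
\]
If $p\le1/4$, then
\[
q+\tfrac32\Var h\le p\Big(\frac54-p\Big)\le p\Big(1+\frac{1-4p}{(1+2\sqrt p)^2}\Big)=\frac{2p}{1+2\sqrt p}.
\]
If $p\ge1/4$, the right side of \eqref{eq:W} is at least $1/4$, while $q+\frac32\Var h\le q+\frac32(\frac1{16}-q^2)\le\frac14$ because $q\le1/4$.
\end{proof}

\begin{thm}\label{thm:ln2}
Let $\Sigma\succeq0$ have kernel spanned by $\one$. Suppose that, for some $\beta\ge0$, its pseudoinverse $N$ satisfies
\[
L+2\beta I\preceq N\preceq L+3\beta I\qquad\text{on }\one^\perp.
\]
Then $\Sigma[x_k]\ge\SDP/k$ for every odd $k$. Consequently $\RND\ge\ln2\cdot\SDP$.
\end{thm}

\begin{proof}
The second assertion follows from the first by \eqref{eq:series}. Fix an odd $k\ge3$, and write $x=x_k$ and $c=1/k$. In this proof, $\E$ and $\Var$ refer to a node chosen with probability $d_i/\Delta$, and $\bar f$ denotes the uniform average of $f$. We use $N\Sigma=\Sigma N=I-\Pi$ throughout.

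Let $\mathcal N=\ker(D-\Sigma)$. It contains every linear function of $v$ by \eqref{eq:slack}. Each $g\in\mathcal N$ has $\E g=0$, since $Dg=\Sigma g\perp\one$. Decompose $x=x'+x''$, where $x'$ is the coordinatewise orthogonal projection onto $\mathcal N$ in the inner product defined by $D$. Put
\[
W=\E\|x'\|^2,\qquad m=\E x=\E x'',\qquad h(i)=\ip m{x(i)},\qquad q=\E h=\|m\|^2.
\]
These $W,h,q$ satisfy the hypotheses of Lemma~\ref{lem:moments}.

Since $\Sigma x'=Dx'$, we have $\Sigma[x]=W\Delta+\Sigma[x'']$ and $NDx'=(I-\Pi)x'$. It follows that
\begin{align*}
\ip{x''}{(I-\Pi)Dx''}&=\big(1-W-\ip m{\overline{x''}}\big)\Delta,\\
N[Dx'']&=N[Dx]-W\Delta+2\ip m{\overline{x'}}\Delta.
\end{align*}
Bound $\Sigma[x'']$ by \eqref{eq:test} with $g=cNDx''$. This gives
\begin{equation}\label{eq:main}
\frac{\Sigma[x]}\Delta\ge2c-c^2\frac{N[Dx]}\Delta+(1-c)^2W-2c\bar f,\qquad f(i):=\ip m{x''(i)+cx'(i)}.
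\end{equation}

We first bound $N[Dx]$. As $Dv\perp\one$, we have $\Delta=N[Dv]\ge L[Dv]+2\beta\|d\|^2$. Also $N[y]\le L[y]+3\beta\|y\|^2$ for every $y$. With $\chi^2=N[d]/\Delta$, Lemma~\ref{lem:energy} therefore gives
\begin{equation}\label{eq:N}
N[Dx]\le k\Delta-(k-1)L[d]-(2k-3)\beta\|d\|^2\le\Big(k-\frac{2k-3}3\chi^2\Big)\Delta.
\end{equation}

Next we bound $\bar f$. We have $\E f=q$. The functions $\ip m{x'}$ and $\ip m{x''}$ are uncorrelated and sum to $h$, so $\Var f\le\Var h$. By Cauchy-Schwarz and $\Sigma\preceq D$,
\[
|q-\bar f|\,\Delta=|\ip{Nd}{\Sigma(f-q\one)}|\le\sqrt{N[d]\,D[f-q\one]}\le\chi\sqrt{\Var h}\;\Delta.
\]
Substitute this and \eqref{eq:N} into \eqref{eq:main}, and minimize over $\chi$:
\begin{align*}
\frac{\Sigma[x]}\Delta&\ge\frac1k+(1-c)^2W-2cq+\frac{2k-3}3c^2\chi^2-2c\chi\sqrt{\Var h}\\
&\ge\frac1k+\Big(1-\frac1k\Big)^2W-\frac{2q}k-\frac3{2k-3}\Var h.
\end{align*}
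By Lemma~\ref{lem:moments}, this is at least $1/k$.
\end{proof}

\begin{corollary}\label{cor:ln2}
We have $\RND\ge\ln2\cdot\SDP$ for $\Sigma_{\rm PD}$ and $\Sigma_\infty$ on every connected graph, and for $\Sigma_T$ whenever $(T+1)\lambda_2\ge1$.
\end{corollary}
\begin{proof}
On $\one^\perp$, the inverse of $\Sigma_{\rm PD}$ is $L+I$, so take $\beta=1/2$. The inverse of $\Sigma_\infty$ is $L+2I$, so take $\beta=1$. For finite $T$, summing a geometric series shows that the inverse of $\Sigma_T$ has eigenvalues
\[
\lambda+2+\frac{2+\lambda}{(1+\lambda(2+\lambda))^{T+1}-1},\qquad\lambda\in\{\lambda_2,\dots,\lambda_n\}.
\]
By Bernoulli's inequality the fraction lies in $[0,\frac1{(T+1)\lambda}]\subseteq[0,1]$, so again take $\beta=1$.
\end{proof}

Recall that the function $\lambda/(1+\lambda)^2$ governing the Euclidean adversary peaks at $\lambda=1$. By Proposition~\ref{prop:weak} and Corollary~\ref{cor:ln2}, the ratio $\ln2$ holds for one-period disagreement unless that peak falls strictly between $\lambda_2$ and $\lambda_n$.

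\subsection{Tightness}

No rounding scheme for this relaxation can guarantee more than $\ln 2$ of its value.

\begin{thm}\label{thm:tight}
Fix one of the objectives $\Sigma_{\rm PD}$ or $\Sigma_T$, $0\le T\le\infty$. For every $\epsilon>0$, there is a weighted graph with $\lambda_2\ge1$ on which $\OPT\le(\ln2+\epsilon)\SDP$.
\end{thm}

\begin{proof}
If $L$ is replaced by $tL$ and $t\to\infty$, then $t\Sigma$ tends to the pseudoinverse $L^\dagger$ for each objective. So it suffices to find a graph with the stated gap for $L^\dagger$.

Let $G,G'$ be $\rho$-correlated standard Gaussians in $\R^r$, with $0<\rho<1$, and let $U_\rho f(G)=\E[f(G')\mid G]$. The operator $\mathcal L=(I-U_\rho)/(1-\rho)$ is bounded on Gaussian $L^2$. On mean-zero functions, its inverse is $(1-\rho)\sum_{j\ge0}U_{\rho^j}$. Partition $\R^r$ into $n$ cells $C_i$ of equal Gaussian measure, by cutting each axis at dyadic quantiles. Set
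\[
w_{ij}=\frac n{1-\rho}\Pr[G\in C_i,\ G'\in C_j].
\]
If $\hat y$ is the step function with value $y(i)$ on $C_i$, then $L[y]=n\ip{\hat y}{\mathcal L\hat y}$.

We first bound $\OPT$, which is attained at some $s\in\{\pm1\}^n$. Borell's theorem \cite{Borell} states that, among $\pm1$-valued functions with a given mean, a halfspace maximizes $\ip f{U_\eta f}$ for $0\le\eta\le1$. For the halfspace with threshold $a$,
\[
\ip f{U_\eta f}-(\E f)^2=\frac2\pi\int_0^\eta\frac{e^{-a^2/(1+u)}}{\sqrt{1-u^2}}\,du\le\frac2\pi\arcsin\eta.
\]
Enlarging the maximum below from step functions to all mean-zero functions, we find
\[
\frac{L^\dagger[s]}n=\max_{y\perp\one}\big\{2\ip{\hat s}{\hat y}-\ip{\hat y}{\mathcal L\hat y}\big\}\le\frac2\pi(1-\rho)\sum_{j\ge0}\arcsin\rho^j.
\]
The right side does not depend on $r$ or $n$. It is a Riemann sum that tends to $\frac2\pi\int_0^1\frac{\arcsin u}u\,du=\ln2$ as $\rho\to1$.

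To bound $\SDP$, let $F(G)=G/\|G\|$, and let $y(i)$ be the average of $F$ over $C_i$. Then $y\perp\one$ and $\|y(i)\|\le1$. Raising the diagonal of the Gram matrix of $y$ to $1$ cannot lower its value, so
\[
\SDP\ge L^\dagger[y]\ge2\|y\|^2-L[y].
\]
As the partition is refined, $\hat y\to F$ in $L^2$, and the right side divided by $n$ tends to $2-\ip F{\mathcal LF}$. By the law of large numbers, $\E\ip{F(G)}{F(G')}\to\rho$ as $r\to\infty$, so $\ip F{\mathcal LF}\to1$. Choosing $\rho$, then $r$, then $n$ completes the proof.
\end{proof}

\subsection{Sparsity-Constrained Adversary}\label{sec:sparse}

We next let the adversary start from arbitrary opinions, as in \cite{CR}. The bound $R^2/4$ of \cite{GKT} says that $\Sigma_0$ has norm at most $1/4$ on $\ell_2$. What matters now is its norm on $\ell_\infty$.

\begin{thm}\label{thm:sparse}
For every graph and all $s,s'\in[0,1]^n$,
\[
\big|\Sigma_0[s']-\Sigma_0[s]\big|\le\frac2e\|s'-s\|_1.
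\]
In particular, changing $k$ opinions adds at most $2k/e$ to the disagreement. For every $k\geq 1$, the constant $2/e$ is best possible, even on unweighted forests.
\end{thm}

\begin{proof}
Comparing eigenvalues shows that
\begin{equation}\label{eq:heat}
\Sigma_0=\int_0^\infty(1-\tau)e^{-\tau}e^{-\tau L}\,d\tau.
\end{equation}
Each $e^{-\tau L}$ is stochastic, so $\|\Sigma_0y\|_\infty\le\|y\|_\infty\int_0^\infty|1-\tau|e^{-\tau}d\tau=\frac2e\|y\|_\infty$. Since $\Sigma_0\one=0$,
\[
\Sigma_0[s']-\Sigma_0[s]=\ip{s'-s}{\Sigma_0(s+s'-\one)}.
\]
The bound follows because $\|s+s'-\one\|_\infty\le1$.

For sharpness, take the complete $b$-ary tree of depth $2b$ with root $o$. Let $s'$ be the indicator of the nodes of depth at most $b$, and let $s=s'-e_o$. The increase in disagreement is $2(\Sigma_0s')(o)-(\Sigma_0)_{oo}$.

Start the walk with transition matrices $e^{-\tau L}$ at $o$. It attempts steps down at rate $b$ and steps up at rate $1$. If $X_\tau$ and $Y_\tau$ are the Poisson counts of these attempts, its depth lies between $\min(X_\tau,2b)-Y_\tau$ and $X_\tau$. So as $b\to\infty$, the quantity $(e^{-\tau L}s')(o)$ tends to $1$ for $\tau<1$ and to $0$ for $\tau>1$, while $(e^{-\tau L})_{oo}\to0$ for $\tau>0$. By \eqref{eq:heat} and dominated convergence, the increase tends to $2\int_0^1(1-\tau)e^{-\tau}d\tau=2/e$. For general $k$, take $k$ disjoint copies.
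\end{proof}

\section{Defending the Network}

In the game of \cite[Section 4]{GKT} with an $\ell_1$ resource constraint, a defender chooses node costs $\omega_i>0$ with $\sum_i\omega_i=n$. The adversary sees these costs and maximizes $\Sigma[s]$ subject to $\sum_i\omega_is(i)^2\le R^2$. Let $\Gamma$ be the min-max value. Our results limit how much the adversary gains by moving second.

\begin{corollary}
There is a seed $s\in\{\pm R/\sqrt n\}^n$ that is feasible against every defense and has $\Sigma_0[s]\ge0.66\,\Gamma$. For the objectives and graphs of Corollary~\ref{cor:ln2}, the factor $0.66$ may be replaced by $\ln2$. If the graph is vertex-transitive and $\Sigma=\Sigma_0$, then $\Gamma=R^2\max_i\lambda_i/(1+\lambda_i)^2$.
\end{corollary}
\begin{proof}
Against $\omega$, the adversary obtains $R^2\min\{K:\Sigma\preceq K\operatorname{diag}(\omega)\}$. Minimizing over $\omega$ gives $\Gamma=R^2\SDP/n$ by duality. Every seed with entries $\pm R/\sqrt n$ costs exactly $R^2$, so Theorem~\ref{thm:general} and Corollary~\ref{cor:ln2} give the first two claims. On a vertex-transitive graph, averaging $D$ over the automorphisms gives an optimal dual solution proportional to $I$. Hence $\SDP=n\lambda_{\max}(\Sigma_0)$.
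\end{proof}

On vertex-transitive graphs, then, the spectral formula for the Euclidean adversary also describes the bounded adversary to within a factor of $0.66$, at every scaling of the edge weights.

\section{Mixed-Graph Objectives}\label{sec:mixed}

Suppose now that disagreement is measured by a second Laplacian $M$, so that the objective is $\Sigma=QMQ$. The $2/\pi$ guarantee still applies, and \cite[Remark 5.1]{GKT} observes that the problem is at least as hard as $\mathsf{MAXCUT}$. In fact it is as hard as maximizing an arbitrary positive semidefinite form.

\begin{thm}\label{thm:mixed}
For every $\epsilon>0$, it is $\mathsf{NP}$-hard, given $L$ and $M$, to approximate $\max_{\|s\|_\infty\le1}(QMQ)[s]$ within a ratio of $2/\pi+\epsilon$.
\end{thm}

\begin{proof}
By \cite[Theorem 1.3]{BRS}, it is $\mathsf{NP}$-hard to approximate the norm of a linear map from $\ell_2^r$ to $\ell_1^m$ within any constant ratio greater than $\sqrt{2/\pi}$. Dualizing and squaring, for nonzero $a_1,\dots,a_r\in\R^m$ it is $\mathsf{NP}$-hard to approximate
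\[
\Theta=\max_{x\in[-1,1]^m}\sum_l\ip{a_l}x^2
\]
within any constant ratio greater than $2/\pi$.

Fix an integer $K$ and let $B=rK^2$. For each $i\in[m]$ and sign $\sigma$, create a group $V_{i,\sigma}$ of $B$ nodes. For each $l\in[r]$ and sign $\sigma$, create a node $p_{l,\sigma}$. In the opinion graph, for each $i$ with $a_l(i)\ne0$, join $p_{l,\sigma}$ to every node of $V_{i,\sigma\operatorname{sign}a_l(i)}$ with weight $K|a_l(i)|/(B\|a_l\|_1)$. In the measurement graph, join $p_{l,+}$ to $p_{l,-}$ with weight $\|a_l\|_1^2/4$.

Let $\|s\|_\infty\le1$ and $z=Qs$, so that $\|z\|_\infty\le1$ and $Lz=s-z$. Each group node has weighted degree at most $1/K$, so $z$ differs from $s$ there by at most $2/K$. Each $p_{l,\sigma}$ has weighted degree $K$, so its value is within $2/K$ of the weighted average of its neighbors. Let $x(i)$ be half the difference between the averages of $s$ on $V_{i,+}$ and $V_{i,-}$. Then
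\[
\Big|\frac{\|a_l\|_1}2\big(z(p_{l,+})-z(p_{l,-})\big)-\ip{a_l}x\Big|\le\frac4K\|a_l\|_1\le\frac4K\sqrt\Theta.
\]
As $s$ varies, $x$ ranges over exactly $[-1,1]^m$. Hence $|\sqrt{\OPT}-\sqrt\Theta|\le4\sqrt{r\Theta}/K$. Taking $K$ to be a large constant times $r$ gives a polynomial reduction with arbitrarily small relative error.
\end{proof}

\section{Discussion and Open Problems}

We have seen that discord under the Friedkin-Johnsen dynamics is strictly easier to round than a general positive semidefinite form, and that this advantage disappears when the measurement graph is arbitrary.

The main question left open is whether $\RND\ge\ln2\cdot\SDP$ holds for one-period disagreement on every graph. It would suffice to prove $\Sigma_0[x_k]\ge\SDP/k$ without a spectral assumption. Our proof compensates for one global mean of $x_k$. In a network of weakly linked communities, each community has its own mean, and the compensation would have to be carried out locally.

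A second question is computational. Theorem~\ref{thm:tight} limits this relaxation but is not a hardness result, and a stronger relaxation might approximate the single-graph objectives within a ratio better than $\ln2$.

\begin{thebibliography}{99}
\bibitem{GKT} J. Gaitonde, J. Kleinberg, and \'E. Tardos, ``Adversarial perturbations of opinion dynamics in networks,'' arXiv:2003.07010, 2020.
\bibitem{CR} M. F. Chen and M. Z. R\'acz, ``Network disruption: maximizing disagreement and polarization in social networks,'' arXiv:2003.08377, 2020.
\bibitem{FJ} N. E. Friedkin and E. C. Johnsen, ``Social influence and opinions,'' \emph{Journal of Mathematical Sociology}, vol.~15, 1990.
\bibitem{BRS} J. Bri\"et, O. Regev, and R. Saket, ``Tight hardness of the non-commutative Grothendieck problem,'' \emph{Theory of Computing}, vol.~13, no.~15, 2017.
\bibitem{MMT} C. Musco, C. Musco, and C. E. Tsourakakis, ``Minimizing polarization and disagreement in social networks,'' in \emph{WWW}, 2018.
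\bibitem{TNG} S. Tu, S. Neumann, and A. Gionis, ``Adversaries with limited information in the Friedkin--Johnsen model,'' arXiv:2306.10313, 2023.
\bibitem{Rietz} R. E. Rietz, ``A proof of the Grothendieck inequality,'' \emph{Israel Journal of Mathematics}, vol.~19, 1974.
\bibitem{Nesterov} Yu. Nesterov, ``Semidefinite relaxation and nonconvex quadratic optimization,'' \emph{Optimization Methods and Software}, vol.~9, 1998.
\bibitem{KN} S. Khot and A. Naor, ``Approximate kernel clustering,'' \emph{Mathematika}, vol.~55, 2009.
\bibitem{BOV} J. Bri\"et, F. M. de Oliveira Filho, and F. Vallentin, ``The positive semidefinite Grothendieck problem with rank constraint,'' in \emph{ICALP}, 2010.
\bibitem{Const} ``Improving the constant in Nesterov's $\frac\pi2$-theorem,'' arXiv:2106.11290, 2021.
\bibitem{GW} M. X. Goemans and D. P. Williamson, ``Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming,'' \emph{Journal of the ACM}, vol.~42, 1995.
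\bibitem{FS} U. Feige and G. Schechtman, ``On the optimality of the random hyperplane rounding technique for MAX CUT,'' \emph{Random Structures \& Algorithms}, vol.~20, 2002.
\bibitem{Borell} C. Borell, ``Geometric bounds on the Ornstein--Uhlenbeck velocity process,'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, vol.~70, 1985.
\end{thebibliography}

\end{document}
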